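\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ocM}{\overline{\mathcal{M}}}
\newcommand{\tcM}{\widetilde{\mathcal{M}}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\oSigma}{\overline{\Sigma}}
\newcommand{\osigma}{\overline{\sigma}}
\newcommand{\oPhi}{\overline{\Phi}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\pt}[1]{\langle #1\rangle}
\DeclareMathOperator{\Trop}{Trop}
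\DeclareMathOperator{\val}{val}

\begin{document}

\title[The skeleton of the moduli space of curves]
{A short proof that the skeleton of the moduli space of curves is the
tropical moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abramovich, Caporaso, and Payne
that identifies the skeleton of $\ocM_{g,n}$ with the moduli space of
extended tropical curves, and the retraction onto the skeleton with
tropicalization. The proof uses no monodromy groups, no quotient
presentation of the boundary strata, and no structure theory for toroidal
or logarithmic stacks. Its one global step is that two nonempty open
subsets of a product of moduli spaces of smooth curves must meet. The
existence of the retraction comes out of the same argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

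Stable graphs index both the strata of the moduli stack $\ocM_{g,n}$ of
stable curves and the cones of the moduli space $\oM_{g,n}^\trop$ of
extended tropical curves \cite{BMV,Caporaso}. Abramovich, Caporaso, and
Payne \cite{ACP} explained this by showing that $\oM_{g,n}^\trop$ is a
skeleton of the Berkovich analytification of the coarse space $\oM_{g,n}$.
They construct a skeleton for every toroidal Deligne--Mumford stack, cut it
into open cones modulo monodromy groups, compute these groups for
$\ocM_{g,n}$, and compare the resulting diagram of cones with the tropical
one.

Our purpose is to reach the same theorem without these steps. On an \'etale
atlas, the retraction and the tropicalization map are given by the same
formula. So it is enough to show that two points in the cone complex of the
atlas are glued together whenever they define the same tropical curve. We
attach to each of the two points a nonempty open subset of one irreducible
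parameter space. Any point in the intersection is an isomorphism of stable
curves, and this isomorphism does the gluing.

Throughout, $k$ is an algebraically closed field of any characteristic,
with the trivial valuation. We assume $2g-2+n>0$, since otherwise there are
neither stable curves nor stable graphs.

\subsection{The tropicalization map and the retraction}\label{Sec:maps}

The letter $R$ will denote the valuation ring of a complete, algebraically
closed valued extension of $k$. By stable reduction, every point of
$\oM_{g,n}^\an$ comes from a stable curve $C$ over some such $R$. Let $G$
be the dual graph of its special fiber. At the node corresponding to an
edge $e$, the curve has an \'etale local equation $\xi\eta=f_e$ with
$f_e\in R$.

\begin{definition}\label{Def:Trop}
The map $\Trop\colon\oM_{g,n}^\an\to\oM_{g,n}^\trop$ sends $[C]$ to the
graph $G$ with edge lengths $\val(f_e)$.
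\end{definition}

\noindent This does not depend on the choices made
\cite[Lemma~2.2.4]{Viviani}.

By an \emph{atlas} we mean an \'etale surjection $V\to\ocM_{g,n}$ from a
separated scheme of finite type, on which the locus $D$ of singular curves
has simple normal crossings. Put $V_2=V\times_{\ocM_{g,n}}V$. Thuillier
\cite{Thuillier} attaches to $(V,D)$ a compact analytic space $V^\beth$, an
extended cone complex $\oSigma(V)\subset V^\beth$, and a retraction $\bp_V$
onto it; the formulas are recalled in Section~\ref{Sec:Thuillier}. Write
\[
\rho\colon V^\beth\longrightarrow\oM_{g,n}^\an
\]
for the natural map. The retraction of \cite{ACP} is the self-map $\bp$ of
$\oM_{g,n}^\an$ characterized by
\begin{equation}\label{Eq:p}
\bp\circ\rho=\rho\circ\bp_V .
\end{equation}
Its image is the \emph{skeleton} $\oSigma(\ocM_{g,n})$. The skeleton gets
its cones, and its finite part $\Sigma(\ocM_{g,n})$, from a presentation as
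the colimit of $\oSigma(V_2)\rightrightarrows\oSigma(V)$. We do not assume
that $\bp$ or this presentation exists. Both are part of what we prove.

\subsection{Main results}

Parts (1) and (2) of the following statement are
\cite[Theorem~1.2.1]{ACP}.

\begin{theorem}\label{Th:main}
For every atlas $V$ there is a unique map $\bp$ satisfying \eqref{Eq:p}. It
is a continuous retraction, independent of $V$, and $\rho$ induces a
homeomorphism from the colimit of $\oSigma(V_2)\rightrightarrows\oSigma(V)$
onto its image $\oSigma(\ocM_{g,n})$. Moreover:
\begin{enumerate}
\item There is an isomorphism
\[
\Phi_{g,n}\colon\Sigma(\ocM_{g,n})\overset\sim\longrightarrow M_{g,n}^\trop
\]
of generalized cone complexes with integral structure, and it has a unique
extension to an isomorphism
$\oPhi_{g,n}\colon\oSigma(\ocM_{g,n})\to\oM_{g,n}^\trop$.
\item We have $\Trop=\oPhi_{g,n}\circ\bp$, and $\Trop$ is continuous,
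proper, and surjective.
\end{enumerate}
\end{theorem}

Sections~\ref{Sec:curves} and~\ref{Sec:Thuillier} fix notation and state
the classical facts that we use. The whole proof is in
Section~\ref{Sec:proof}, and it quotes no result of \cite{ACP}.

For completeness, Section~\ref{Sec:tautological} proves the companion
statement \cite[Theorem~1.2.2]{ACP}. There the original argument is already
elementary, and we follow it.

\begin{theorem}\label{Th:tautological}
The map $\Trop$ commutes with the forgetful, gluing, and clutching maps.
\end{theorem}

\subsection{Monodromy, Artin fans, and irreducibility}

We indicate how the argument relates to earlier ones, and what it borrows
from them.

\subsubsection{The proof by monodromy}
The proof in \cite{ACP} uses reduced diagrams of cones (Section~2.6 there),
the presentation of each stratum as a quotient stack (3.4), the descent of
Thuillier's construction to coarse spaces (6.1), a decomposition of the
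skeleton governed by \'etale fundamental groups of strata (6.2), and the
computation of the monodromy (7.2). Ulirsch adapts this route to Hassett
spaces in \cite{UlirschHassett}. Here Proposition~\ref{Prop:key} replaces
all five ingredients. We keep two ideas from \cite{ACP}. One is the
comparison of the two maps by smoothing parameters, which is our
Lemma~\ref{Lem:local}. The other is to bring in the product $\tcM_G$ of
moduli spaces of smooth curves, which serves there as a Galois cover of a
stratum. The longer route also gives results that we do not address, namely
skeletons of arbitrary toroidal stacks and a homotopy from $\bp$ to the
identity.

\subsubsection{Logarithmic geometry}
Cavalieri, Chan, Ulirsch, and Wise \cite{CCUW} lift tropicalization to a
smooth morphism from the stack of logarithmic curves to an Artin fan.
Ulirsch \cite[Theorem~1.3]{UlirschArtin} recovers the theorem in that
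language, and also writes the retraction as tropicalization followed by a
section. The principle that a tropical model is recognized by the
connectedness of fibers appears in \cite[Definition~43]{PRSS}.
Proposition~\ref{Prop:key} is close to it in spirit, but needs neither
logarithmic structures nor Artin fans.

\subsubsection{Irreducibility}
We use the theorem of Deligne and Mumford that moduli spaces of smooth
curves are irreducible. So does the original proof, where it makes the
strata and their covers connected. No proof can avoid this fact, because
Theorem~\ref{Th:main} implies it: the skeleton has a cone point for each
component of $\cM_{g,n}$, and $M_{g,n}^\trop$ has only one.

\section{Algebraic curves, tropical curves, and their moduli}
\label{Sec:curves}

\subsection{Generalized cone complexes}\label{Sec:complexes}

All of our cones are orthants $\sigma=\RR_{\geq0}^I$, with $I$ finite and
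with integral structure $\ZZ^I$. The extended cone is
$\osigma=[0,\infty]^I$. An injection of index sets, possibly a bijection,
induces a \emph{face map} by extension by zero.

A \emph{generalized cone complex} $\Sigma$ is a topological space presented
as the colimit of a finite diagram of cones and face maps. The colimit
$\oSigma$ of the extended cones contains $\Sigma$ as the dense set of
points with finite coordinates. A morphism is a continuous map that lifts,
on each cone of the source, to an integral linear map into a cone of the
target. Continuity can be checked cone by cone. Hence a bijection
$\Psi\colon\oSigma\to\oSigma'$ is an isomorphism, and restricts to an
isomorphism $\Sigma\to\Sigma'$, as soon as both $\Psi$ and $\Psi^{-1}$ lift
on every extended cone to a bijection of coordinates.

\subsection{Tropical curves}

A \emph{stable graph} $G$ is a connected graph with $n$ numbered legs and a
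weight $h(u)\in\ZZ_{\geq0}$ at each vertex $u$, such that $2h(u)-2+n_u>0$.
Here $n_u$ counts the half-edges and legs at $u$. The genus of $G$ is
$b_1(G)+\sum_u h(u)$. Isomorphisms act on half-edges and preserve weights
and the numbering of legs. When edges are contracted, each new vertex is
weighted by the genus of its preimage.

An \emph{extended tropical curve} is a stable graph with edge lengths in
$(0,\infty]$. Put $\sigma_G=\RR_{\geq0}^{E(G)}$. For $\ell\in\osigma_G$,
let $[G,\ell]$ be the isomorphism class of the extended tropical curve
obtained by contracting the edges of length zero. The spaces
$M_{g,n}^\trop$ and $\oM_{g,n}^\trop$ are the colimits of the $\sigma_G$
and of the $\osigma_G$, for $G$ of genus $g$, along the face maps given by
contractions and isomorphisms. Thus the points of $\oM_{g,n}^\trop$ are the
classes $[G,\ell]$.

\subsection{Stable curves}\label{Sec:stable}

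The stack $\ocM_{g,n}$ is a smooth and proper Deligne--Mumford stack
\cite{DM,Knudsen}. Let $V$ be a scheme \'etale over it, let $\cC\to V$ be
the corresponding family, and let $Z\subset\cC$ be the locus of nodes. For
a geometric point $v$ of $V$, write $C_v$ for the fiber and $G_v$ for its
dual graph. We need three classical facts.

\begin{enumerate}
\item[(C1)] \emph{Nodes are smoothed independently}
\cite[\S1]{DM}, \cite[Theorem~2.7]{Knudsen}. On a suitable \'etale
neighborhood of $v\in V(k)$ there are functions $t_e$, indexed by the nodes
of $C_v$, that form part of a regular system of parameters at $v$ and have
the following property. The locus $Z$ is a disjoint union of closed
subschemes $Z_e$, each mapping isomorphically onto $\{t_e=0\}$, and along
$Z_e$ the family has \'etale local equation $\xi\eta=t_e$.

\item[(C2)] \emph{Smoothing nodes contracts edges}
\cite[Chapters~X and~XII]{ACG}. If $w$ specializes to $v$, then $G_w$ is
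obtained from $G_v$ by contracting the edges that are not specializations
of nodes of $C_w$. Each remaining edge corresponds to the node that
specializes to it.

\item[(C3)] \emph{The stack $\cM_{h,m}$ is nonempty and irreducible}
whenever $2h-2+m>0$ \cite{DM,Knudsen}.
\end{enumerate}

By (C1), atlases exist. The usual argument for (C2) works in every
characteristic. Realize the specialization over a strictly henselian
discrete valuation ring, and separate the branches along the nodes that
persist. Each connected component of the result is proper and flat with
reduced geometric fibers. Its special and generic geometric fibers are
therefore connected, have the same arithmetic genus, and meet the same
marked sections.

\section{Thuillier's skeleton of an atlas}\label{Sec:Thuillier}

We recall the construction of \cite[\S3.1]{Thuillier} in the only case that
we need: a smooth separated scheme $V$ of finite type, with a simple normal
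crossings divisor $D$ whose irreducible components are $D_i$, for $i\in I$.

\subsection{The cone complex}

For a point $v$ of $V$, put $I_v=\{i: v\in D_i\}$. The \emph{strata} are
the connected components of the loci where $I_v$ is constant. They are
smooth, hence irreducible. The stratum containing $v$ contributes the
extended cone $[0,\infty]^{I_v}$, and $\oSigma(V)$ is obtained by gluing
these along the face maps given by $I_w\subset I_v$, for $w$ specializing
to $v$. We write
\[
\pt{v,\ell}\in\oSigma(V)
\]
for the point with coordinates $\ell\in[0,\infty]^{I_v}$. It depends on $v$
only through its stratum. Every point of $\oSigma(V)$ can be written in
this way with $v\in V(k)$ and all $\ell_i>0$.

\subsection{The retraction}

The space $V^\beth$ is the compact subset of $V^\an$ of points represented
by some $x\in V(R)$. Let $\bar x$ denote the reduction of $x$, and let
$t_i$ denote a local equation of $D_i$.

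The complex $\oSigma(V)$ is embedded in $V^\beth$ by monomial valuations.
For $v\in V(k)$, write
$\widehat\cO_{V,v}=k[[z_1,\dots,z_r]][[t_i: i\in I_v]]$. Then $\pt{v,\ell}$
is the valuation
\[
\sum_m c_m(z)\,t^m\longmapsto\min\Big\{\sum_i m_i\ell_i: c_m\neq0\Big\},
\]
where $0\cdot\infty=0$. The map
\begin{equation}\label{Eq:pV}
\bp_V(x)=\big\langle\bar x,\ (\val t_i(x))_{i\in I_{\bar x}}\big\rangle
\end{equation}
is a continuous retraction of $V^\beth$ onto $\oSigma(V)$.

Let $f\colon V'\to V$ be \'etale, and give $V'$ the divisor $f^{-1}(D)$.
For $w\in V'(k)$, the map $f$ identifies $I_w$ with $I_{f(w)}$, and it
identifies the complete local rings. So the induced map
$V'^\beth\to V^\beth$ sends $\pt{w,\ell}$ to $\pt{f(w),\ell}$. For an
atlas, the two projections from $V_2$ give in this way the arrows
$\oSigma(V_2)\rightrightarrows\oSigma(V)$. Each arrow maps cones onto cones
by bijections of coordinates.

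\section{The skeleton of $\ocM_{g,n}$}\label{Sec:proof}

Fix an atlas $V$, with its family $\cC\to V$ and its locus of nodes $Z$.

\subsection{Tropicalization on the atlas}

By (C1), the map $Z\to D$ is the normalization, since this can be checked
\'etale locally. The components of $D$ are smooth, so
\begin{equation}\label{Eq:Z}
Z=\bigsqcup_{i\in I}Z_i,\qquad Z_i\overset\sim\longrightarrow D_i,
\end{equation}
and the family has local equation $\xi\eta=t_i$ along $Z_i$. Thus $C_v$ has
one node for each $i\in I_v$, and from now on we identify
\[
E(G_v)=I_v .
\]
This identification commutes with \'etale base change, because $Z$ does.
Now an isomorphism $\psi\colon C_v\to C_{v'}$, with $v,v'\in V(k)$, is the
same thing as a $k$-point $w$ of $V_2$ over $(v,v')$. It follows that
\begin{equation}\label{Eq:glue}
\text{the two images of }\pt{w,\ell}\in\oSigma(V_2)\text{ are }
\pt{v,\ell}\text{ and }\pt{v',\psi_*\ell},
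\end{equation}
where $\psi_*\ell$ is $\ell$ transported along the bijection of nodes.

\begin{lemma}\label{Lem:local}
The formula $\tau\pt{v,\ell}=[G_v,\ell]$ defines a continuous map
$\tau\colon\oSigma(V)\to\oM_{g,n}^\trop$, and
$\Trop\circ\rho=\tau\circ\bp_V$.
\end{lemma}

\begin{proof}
Let $w$ specialize to $v$. The node of $C_w$ on $Z_i$ specializes to the
node of $C_v$ on $Z_i$. So (C2) gives $[G_w,\ell]=[G_v,\ell]$ for every
$\ell\in[0,\infty]^{I_w}$, extended by zero on the right. Taking for $w$
the generic points of strata, we see that $[G_v,\ell]$ depends on $v$ only
through its stratum, and is compatible with the face maps. Hence $\tau$ is
well defined. It is continuous on each cone, and so it is continuous.

For $x\in V(R)$, the special fiber of $x^*\cC$ has dual graph $G_{\bar x}$,
and its node $i$ has local equation $\xi\eta=t_i(x)$. The identity follows
by comparing Definition~\ref{Def:Trop} with \eqref{Eq:pV}.
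\end{proof}

\subsection{Points with the same tropicalization}

Let $G$ be a stable graph of genus $g$, and put
\[
\tcM_G=\prod_{u}\cM_{h(u),n_u},
\]
where $u$ runs over the vertices, and the markings in each factor are
indexed by the half-edges and legs at $u$. This stack is nonempty and
irreducible, by (C3) and because $k$ is algebraically closed. Gluing the
two markings of each edge gives a family of stable curves $C_b$, for $b$ in
$\tcM_G$. Its fibers have dual graph $G$, and their nodes form sections
indexed by $E(G)$. In particular, $G\cong G_v$ for some $v\in V(k)$.

\begin{proposition}\label{Prop:key}
If $a,a'\in\oSigma(V)$ satisfy $\tau(a)=\tau(a')$, then $a$ and $a'$ are
the two images of one point of $\oSigma(V_2)$.
\end{proposition}

\begin{proof}
Write $\tau(a)=\tau(a')=[G,\ell]$ with all lengths positive, and consider
\[
T=\tcM_G\times_{\ocM_{g,n}}V .
\]
A $k$-point of $T$ is a triple $y=(b,v,\phi)$, where $\phi\colon C_b\to C_v$
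is an isomorphism. It determines a point
\[
\lambda(y)=\pt{v,\phi_*\ell}\in\oSigma(V).
\]

\emph{Both $a$ and $a'$ are values of $\lambda$.} Write $a=\pt{v,m}$ with
$v\in V(k)$ and all $m_i>0$. Since $[G_v,m]=[G,\ell]$, some isomorphism
$G\to G_v$ carries $\ell$ to $m$. Use it to label the components of the
normalization of $C_v$ by the vertices of $G$, and the preimages of the
nodes by the half-edges. This gives a point $b$ of $\tcM_G$ and an
isomorphism $\phi\colon C_b\to C_v$ with $\phi_*\ell=m$. The same applies
to $a'$.

\emph{The function $\lambda$ is constant on each connected component $T_0$
of $T$.} The nodal section indexed by an edge $e$ maps $T_0$ into $Z$. By
\eqref{Eq:Z}, its image lies in a single $Z_{i(e)}$. These sections account
for all the nodes, so $I_v=\{i(e):e\in E(G)\}$ at every point $v$ in the
image of $T_0\to V$. This image is connected, and therefore lies in one
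stratum. For every $y\in T_0(k)$, the point $\lambda(y)$ is the point of
the cone of that stratum whose coordinate $i(e)$ is $\ell(e)$.

Now choose components $T_0$ and $T_0'$ on which $\lambda$ takes the values
$a$ and $a'$. The projection $T\to\tcM_G$ is \'etale, so their images are
nonempty and open. Since $\tcM_G$ is irreducible, the images have a
$k$-point $b$ in common. Lift it to $(b,v,\phi)$ in $T_0$ and to
$(b,v',\phi')$ in $T_0'$. Then
\[
a=\pt{v,\phi_*\ell}\qquad\text{and}\qquad a'=\pt{v',\phi'_*\ell},
\]
and we conclude by applying \eqref{Eq:glue} to $\psi=\phi'\circ\phi^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{Th:main}}

Each ring $R$ is strictly henselian, so every $R$-point of $\ocM_{g,n}$
lifts to $V$. Thus $\rho$ is surjective, and at most one map satisfies
\eqref{Eq:p}. As a continuous surjection from a compact space to a
Hausdorff space, $\rho$ is a quotient map. Lemma~\ref{Lem:local} then shows
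that $\Trop$ is continuous.

Let $\oQ$ be the colimit of $\oSigma(V_2)\rightrightarrows\oSigma(V)$, with
finite part $Q$. The two maps $V_2\to\oM_{g,n}$ agree, so $\rho$ induces a
continuous map $j\colon\oQ\to\oM_{g,n}^\an$. Put
\[
\Psi=\Trop\circ j\colon\oQ\longrightarrow\oM_{g,n}^\trop .
\]
Since $\bp_V$ is the identity on $\oSigma(V)$, Lemma~\ref{Lem:local} says
that $\Psi$ is induced by $\tau$. It is therefore injective, by
Proposition~\ref{Prop:key}. On the cone of the stratum of $v$, it lifts to
the bijection of coordinates $[0,\infty]^{I_v}=\osigma_{G_v}$; the same
then holds on the cones of $\oSigma(V_2)$. Every stable graph $G$ of genus
$g$ is some $G_v$. So $\Psi$ is surjective, and on $\osigma_G$ its inverse
lifts to the inverse bijection. By Section~\ref{Sec:complexes}, $\Psi$ is
an isomorphism and restricts to an isomorphism $Q\to M_{g,n}^\trop$.

Now $s=j\circ\Psi^{-1}$ is a continuous section of $\Trop$, and
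$s\circ\tau=\rho$ on $\oSigma(V)$. Define
\[
\bp=s\circ\Trop .
\]
This is a continuous retraction onto $j(\oQ)$. It satisfies \eqref{Eq:p},
because
\[
\bp\circ\rho=s\circ\tau\circ\bp_V=\rho\circ\bp_V .
\]
If $V'$ is a second atlas, then the map constructed from $V\sqcup V'$
satisfies \eqref{Eq:p} for both $V$ and $V'$. Hence $\bp$ does not depend
on the atlas. The map $j$ is a homeomorphism onto
$j(\oQ)=\oSigma(\ocM_{g,n})$, with inverse $\Psi^{-1}\circ\Trop$. This
proves the first assertions of the theorem.

Let $\oPhi_{g,n}=\Psi\circ j^{-1}$, which is the restriction of $\Trop$ to
the skeleton, and let $\Phi_{g,n}$ be its restriction to the finite part.
We have shown that both are isomorphisms, and
\[
\oPhi_{g,n}\circ\bp=\Trop\circ s\circ\Trop=\Trop .
\]
The section $s$ shows that $\Trop$ is surjective and that
$\oM_{g,n}^\trop$ is Hausdorff. So $\Trop$ is proper, as its source is
compact, and the extension of $\Phi_{g,n}$ is unique, as the finite part is
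dense. \qed

\begin{remark}
An automorphism $\alpha$ of $G_v$ need not come from an automorphism of
$C_v$, yet $\pt{v,\ell}$ and $\pt{v,\alpha_*\ell}$ have to be identified in
the skeleton. This is what the monodromy computation in \cite{ACP}
achieves. The proof of Proposition~\ref{Prop:key} instead finds two
possibly different points of the stratum of $v$, and an isomorphism between
their fibers that permutes the nodes as $\alpha$ does.
\end{remark}

\section{Tropical tautological maps}\label{Sec:tautological}

\subsection{The maps}

The tropical gluing map joins the last two legs of a curve into an edge of
infinite length. The clutching map does the same with the last legs of two
curves. The forgetful map deletes leg $n+1$. If this leaves a vertex of
weight zero and valence two, that vertex is erased: an edge and a leg merge
into a leg, and two edges merge into one edge whose length is the sum of
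theirs.

\subsection{Proof of Theorem~\ref{Th:tautological}}

Gluing two marked sections over $R$ creates a node with equation
$\xi\eta=0$, hence an edge of infinite length, and changes nothing near the
other nodes. This settles gluing and clutching.

Let $C$ be a stable $(n+1)$-pointed curve over $R$, and let $C\to C'$ be
the stabilization after forgetting the last point. Let $q$ be the image of
that point in the special fiber of $C'$. Stabilization is an isomorphism
away from the image of the last section \cite{Knudsen}, so all nodes other
than $q$ keep their smoothing parameters. If $q$ is not a node, then at
most a rational tail of the special fiber has been contracted, in agreement
with the tropical map.

If $q$ is a node, then a rational curve through two nodes has been
contracted, and we must show that the two lengths add. Lift $C'$ to
$x\in V(R)$. Since $\ocM_{g,n+1}$ is the universal curve over $\ocM_{g,n}$
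\cite{Knudsen}, the scheme $\cC$ is \'etale over $\ocM_{g,n+1}$, and $C$ is
given by an $R$-point of $\cC$ reducing to $q$. Say $q\in Z_i$, with local
equation $\xi\eta=t_i$. Near $q$ the boundary of $\cC$ is the preimage of
$D$, so its branches are cut out by $\xi$, $\eta$, and the $t_j$ for
$j\in I_{\bar x}\smallsetminus\{i\}$. By (C1), applied to $\ocM_{g,n+1}$,
these are the smoothing parameters of the nodes, up to units. The $t_j$
belong to the nodes away from $q$. So the two nodes over $q$ have
parameters $\xi$ and $\eta$, and their lengths add up to $\val t_i(x)$.
\qed

\end{document}
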